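\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Reflexive injective modules and spatial flatness]{Reflexive injective modules and spatial flatness for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every factor of type II$_1$, amenable or not, has a faithful normal Banach module which is both reflexive and injective. Thus Racher's characterization of amenable groups does not extend to von Neumann algebras. The proof rests on a quantitative Liouville theorem for linear maps whose norms into the noncommutative $L^p$-spaces grow more slowly than $p$. We also show that Hilbert modules do detect amenability: a von Neumann algebra is spatially flat in the sense of Helemskii if and only if it is injective. Applications are given to the $L^p$-spaces of semifinite algebras and to nuclear $C^*$-algebras.
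\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra and $E$ a unital left Banach $A$-module. The space $B(A,E)$ of bounded linear maps is a module under $(a\cdot T)(x)=T(xa)$, and $E$ embeds in it by $\xi\mapsto T_\xi$, where $T_\xi(x)=x\xi$. The module $E$ is called {\it injective} if there is a bounded linear map $\rho:B(A,E)\to E$ such that
\begin{equation}\label{retraction}
\rho(a\cdot T)=a\rho(T)\quad\text{and}\quad\rho(T_\xi)=\xi .
\end{equation}
It is called {\it flat} if the dual right module $E^*$ is injective. Injectivity of $E$ amounts to the vanishing of the Hochschild groups $H^n(A,B(X,E))$, $n\geq1$, for all left Banach modules $X$ (see e.g. \cite{He1}, Chapters III and VII).

For group algebras, the analogous notions detect amenability. After the work of Dales and Polyakov (\cite{DP}), it was shown by Dales, Daws, Pham and Ramsden (\cite{DDPR}) that $L^p(G)$, $1<p<\infty$, is injective over $L^1(G)$ only for amenable $G$. Racher (\cite{Ra}) then proved that $G$ is amenable as soon as it has any non-zero injective module which is reflexive as a Banach space.

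For von Neumann algebras one implication is known from the work of Helemskii (\cite{He2}, \cite{He3}): the reflexive normal modules over an injective von Neumann algebra are injective. In particular, an injective algebra $M\subset B(H)$ is {\it spatially flat}, that is, $H$ is a flat $M$-module. Polyakov showed that the free group factor is not spatially flat (for group von Neumann algebras see also \cite{Ra}). Two converse questions arise, the first being the counterpart of Racher's theorem (cf. the concluding questions of \cite{Ra}):
\begin{itemize}
\item[(1)] Must a factor with a non-zero, reflexive, normal, injective Banach module be injective?
\item[(2)] Must a spatially flat von Neumann algebra be injective?
\end{itemize}

We shall answer the first question in the negative. For {\it every} factor $M$ of type II$_1$, the reflexive module defined by the norm
\[
\|\xi\|_E=\Big(\sum_{k\geq1}2^{-k}\|\xi\|_{2^k}^2\Big)^{1/2}
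\]
is injective (Theorem \ref{main}). We obtain $\rho$ by averaging over a random walk on the unitary group. The main step is to show that the resulting harmonic maps are module maps (Theorem \ref{liouville}).

Completely bounded maps with values in $M$ itself were averaged to module maps by Christensen and Sinclair (\cite{CS2}). The idea of testing a bounded harmonic map on free words, where it acts according to an end letter, comes to our knowledge from the recent solution of the Kadison--Ringrose problem (\cite{OAI}). We use no result of that paper. What we need is a quantitative statement for maps with unbounded values, and we prove it in full.

The second question has a positive answer (Theorem \ref{spatial}). For properly infinite algebras this follows quickly from the theorem of Christensen and Sinclair on complemented von Neumann algebras (\cite{CS1}, see also \cite{Pi}), so the work lies in the finite case. The criterion which we prove there gives more: over a semifinite algebra without injective summand, no non-zero morphism leads from a normal Hilbert module to a reflexive normal injective module (Theorem \ref{hilbertian}). Section \ref{applications} contains some consequences.

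Our conventions are as follows.
\begin{itemize}
\item Modules are unital and satisfy $\|a\xi\|\leq\|a\|\,\|\xi\|$. Morphisms are bounded module maps. A Hilbert module is the space of a $*$-representation.
\item A bounded map $T$ from a von Neumann algebra to a reflexive space $X$ is {\it normal} if $\eta\circ T$ is normal for all $\eta\in X^*$. A reflexive module is normal if all the maps $T_\xi$ are.
\item $\tau$ denotes a faithful normal tracial state, $\|\cdot\|_p$ the norm of a noncommutative $L^p$-space, $p'$ the conjugate exponent, and $U(M)$ the unitary group.
\item $\F_r$ is the free group on $t_1,\dots,t_r$. Norms and traces of elements of $\mathbb C\F_r$ are those of the group von Neumann algebra $L(\F_r)$.
\end{itemize}

\section{Random walks with asymptotically free positions}

We recall a theorem of Popa (\cite{Po2}): if $M$ is a factor of type II$_1$, then its tracial ultrapower contains a Haar unitary which is free from any prescribed countable subset. Together with a heavy-tailed step distribution, it yields the following.

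\begin{proposition}\label{walk}
Let $M$ be a factor of type {\rm II}$_1$ and $F\subset U(M)$ a finite set. There are a countable group $\Gamma$ with $F\subset\Gamma\subset U(M)$ and a symmetric probability measure $\mu$, whose support generates $\Gamma$, with the following property. If $g_1,\dots,g_r$ are independent with law $\mu^{*n}$, then
\[
\tau\big(w(g_1,\dots,g_r)\,d\big)\longrightarrow0\quad\text{in probability as }n\to\infty
\]
for every $w\in\F_r\setminus\{1\}$ and every $d\in L^1(M)$.
\end{proposition}

\begin{proof}
Write $F=\{v_1,\dots,v_l\}$. We shall choose further unitaries $v_k$, $k>l$. Once $v_1,\dots,v_k$ are chosen, let $\tau_k(W)$, for $W\in\F_\infty$, be the trace in $M*L(\F_\infty)$ of the element obtained from $W$ by substituting $v_j$ for $t_j$ when $j\leq k$, and keeping the other letters.

Up to a renaming of the letters $t_j$ with $j>k$, there are finitely many words $W$ of length $|W|\leq k^2$. For each of them, $\tau_k(W)$ is a fixed polynomial in the traces of words in $v_1,\dots,v_k$. It would equal $\tau_{k-1}(W)$ if $v_k$ were a Haar unitary free from $v_1,\dots,v_{k-1}$. By Popa's theorem we can therefore choose $v_k$ so that $|\tau_k(W)-\tau_{k-1}(W)|\leq2^{-k}$ whenever $|W|\leq k^2$. Since $\tau_j(W)=\tau(W(v_1,v_2,\dots))$ for large $j$, summation gives
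\begin{equation}\label{telescope}
\big|\tau(W(v_1,v_2,\dots))-\tau_k(W)\big|\leq2^{-k},\qquad k\geq l,\ |W|\leq k^2 .
\end{equation}

Give each of the letters $t_j$ and $t_j^{-1}$ the probability $1/(2j(j+1))$. Let $\mu$ be the image of this measure under $t_j\mapsto v_j$, and let $\Gamma$ be the group generated by the $v_j$. We realize $g_i$ as the image of a product $G_i$ of $n$ independent random letters.

Put $m=\lceil n^{3/4}\rceil$. The probability that a given $G_i$ has no step of index $\geq m$ is $(1-1/m)^n$, which tends to $0$. The probability that two of the $rn$ steps share an index $\geq m$ is at most
\[
(rn)^2\sum_{j\geq m}j^{-4}=O(n^{-1/4}).
\]
Thus, with probability tending to $1$, we have $G_i=A_it_{j_i}^{\pm1}B_i$, where $j_1,\dots,j_r\geq m$ are distinct and occur in none of the words $A_1,B_1,\dots,A_r,B_r$.

If a Haar unitary $t$ is free from a subalgebra containing the unitaries $a$ and $b$, then $at^{\pm1}b$ is again a Haar unitary free from that subalgebra. Applying this $r$ times, we see that in the model defining $\tau_{m-1}$ the $G_i$ are free Haar unitaries, free from $v_1,\dots,v_{m-1}$. Hence $\tau_{m-1}(w(G_1,\dots,G_r)V)=0$ for any fixed $V\in\F_\infty$ and large $n$. This word has length $O(n)$, so \eqref{telescope} applies with $k=m-1$. This proves the statement for $d\in\Gamma$.

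The linear span of $\Gamma$ is dense in $L^1(\Gamma'')$, and a general $d\in L^1(M)$ can be replaced by its conditional expectation onto $L^1(\Gamma'')$.
\end{proof}

\section{A quantitative Liouville theorem}

Call a word $w=t_{i_1}^{\varepsilon_1}\cdots t_{i_k}^{\varepsilon_k}\in\F_r$, with $k\geq1$ and $\varepsilon_j=\pm1$, {\it simple} if its indices are distinct. For any reduced word $w\neq1$, let $\varepsilon(w)$ be the exponent of its last letter. If $x$ is a linear combination of simple words, we write $x=x_++x_-$ according to the sign $\varepsilon(w)$. Put
\[
\kappa_p=\sup\frac{\|x_+-x_-\|_p}{\|x\|},
\]
the supremum being taken over all $r$ and all such $x\neq0$. In the Appendix we show that, for an absolute constant $\kappa>0$,
\begin{equation}\label{growth}
\kappa_p\geq\kappa\,p,\qquad p=2,3,\dots
\end{equation}

\begin{theorem}\label{liouville}
{\rm (Quantitative Liouville theorem)}
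Let $M,\Gamma,\mu$ be as in Proposition \ref{walk}, and let $T:M\to\bigcap_{p<\infty}L^p(M)$ be a linear map such that
\begin{itemize}
\item[(a)] $\|Tx\|_p\leq C_p\|x\|$ for $p=2,3,\dots$, where $\liminf_{p\to\infty}C_p/p=0$;
\item[(b)] $\|Tx_j\|_2\to0$ whenever $\sup_j\|x_j\|<\infty$ and $\|x_j\|_2\to0$;
\item[(c)] $T(x)=\sum_u\mu(u)\,u^*T(ux)$ for all $x\in M$.
\end{itemize}
Then $T(\gamma)=\gamma\,T(1)$ for every $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}
The function $f:\Gamma\to L^2(M)$, $f(\gamma)=\gamma^*T(\gamma)$, is bounded, and (c) gives $f(\gamma)=\sum_u\mu(u)f(u\gamma)$. If $s_1,s_2,\dots$ are independent with law $\mu$, then $Z_n=f(s_n\cdots s_1)$ is a bounded martingale in a separable Hilbert space. It converges in mean square to some $Z$. If $Z$ is almost surely constant, then $Z_n=f(1)$ almost surely for all $n$. The walk reaches every element of $\Gamma$ with positive probability, so in this case we are done.

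Assume therefore that the support of the law of $Z$ contains two distinct points $h_+$ and $h_-$. Choose $c\in M$ with $\|c\|\leq1$ such that the numbers $\lambda_\pm=\tau(h_\pm c)$ are distinct.

Fix $r$ and let $g_1,\dots,g_r$ be independent with law $\mu^{*n}$. We make two observations.

First, write $g_1=s_n\cdots s_1$ and put $m=\lfloor n/2\rfloor$. Since $(Z_n)$ is Cauchy in mean square and $\mu$ is symmetric, both
\[
f(g_1)-f(s_m\cdots s_1)\quad\text{and}\quad f(g_1^{-1})-f(s_{n-m+1}^{-1}\cdots s_n^{-1})
\]
tend to $0$ in probability. The two subtracted terms are independent. Hence $(f(g_1),f(g_1^{-1}))$ converges in law to a pair of independent copies of $Z$. For every $\delta>0$, the probability of the event
\[
\|f(g_i)-h_+\|_2<\delta\quad\text{and}\quad\|f(g_i^{-1})-h_-\|_2<\delta,\qquad1\leq i\leq r,
\]
is therefore bounded away from $0$ for large $n$.

Second, if $w=t_{i_1}^{\varepsilon_1}\cdots t_{i_k}^{\varepsilon_k}$ is simple, then the pair $\big(f(w(g_1,\dots,g_r)),f(g_{i_k}^{\varepsilon_k})\big)$ has the law of $(Z_{kn},Z_n)$. So the difference of its entries tends to $0$ in probability.

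An event of probability bounded away from $0$ meets, for large $n$, the intersection of finitely many events of probability tending to $1$. The two observations and Proposition \ref{walk} thus provide homomorphisms $\pi_j:\F_r\to\Gamma$ such that, as $j\to\infty$,
\begin{align}
&\tau(\pi_j(w)d)\longrightarrow0&&\text{for }w\neq1\text{ and }d\in\{1,h_+c,h_-c\},\label{free}\\
&\|f(\pi_j(w))-h_{\varepsilon(w)}\|_2\longrightarrow0&&\text{for simple }w.\label{ends}
\end{align}
We extend $\pi_j$ linearly to $\mathbb C\F_r$.

Let $x$ be a linear combination of simple words and let $y\in\mathbb C\F_r$. Since $T(\gamma)=\gamma f(\gamma)$, it follows from \eqref{free} and \eqref{ends} that
\begin{equation}\label{limit}
\tau\big(\pi_j(y)\,T(\pi_j(x))\,c\big)\longrightarrow\tau\big(y\,(\lambda_+x_++\lambda_-x_-)\big).
\end{equation}

We now estimate the left side. The sequences $\pi_j(x)$ and $\pi_j(y)$ are bounded, and by \eqref{free} with $d=1$ they converge in $*$-distribution to $x$ and $y$. In particular $\|\pi_j(y)\|_{p'}\to\|y\|_{p'}$. Truncating $|\pi_j(x)|$ at the level $\|x\|$ in the polar decomposition, we can also write
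\[
\pi_j(x)=x_j'+x_j'',\qquad\|x_j'\|\leq\|x\|,\quad\sup_j\|x_j''\|<\infty,\quad\|x_j''\|_2\to0 .
\]
By (b), the contribution of $x_j''$ to \eqref{limit} tends to $0$. By (a) and H\"older's inequality, the limit in \eqref{limit} then has modulus at most $C_p\|x\|\,\|y\|_{p'}$. As $y$ is arbitrary,
\[
\|\lambda_+x_++\lambda_-x_-\|_p\leq C_p\|x\| .
\]
Subtracting $\frac12(\lambda_++\lambda_-)x$, and noting that $\lambda_\pm$ do not depend on $r$, we obtain
\[
|\lambda_+-\lambda_-|\,\kappa_p\leq2C_p+|\lambda_++\lambda_-|,\qquad p=2,3,\dots
\]
This contradicts \eqref{growth} and (a).
\end{proof}

\section{Reflexive injective modules over factors of type II$_1$}

We need two standard facts about a bounded map $T$ from a von Neumann algebra $M$ to a reflexive space $X$.

First, $T$ has a {\it normal part} $T^{\rm n}:M\to X$, defined by requiring that $\eta\circ T^{\rm n}$ be the normal part of $\eta\circ T$ for each $\eta\in X^*$. The projection of $M^*$ onto $M_*$ is a contractive bimodule map. Hence $T\mapsto T^{\rm n}$ is linear and contractive, fixes the normal maps, and satisfies $(a\cdot T)^{\rm n}=a\cdot T^{\rm n}$.

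Second, if $T$ is normal and $M$ has a faithful normal tracial state, then
\begin{equation}\label{modulus}
\omega_T(t):=\sup\{\|Tx\|\,;\ \|x\|\leq1,\ \|x\|_2\leq t\}\longrightarrow0\quad\text{as }t\to0 .
\end{equation}
Indeed, $K=\{\eta\circ T\,;\,\|\eta\|\leq1\}$ is weakly compact in $M_*$. By Akemann's theorem (\cite{Ak}, or \cite{T}, Theorem III.5.4), there is $\psi\in M_*^+$ such that $\sup_{\varphi\in K}|\varphi(x)|\to0$ when $\|x\|\leq1$ and $\psi(x^*x+xx^*)\to0$. This implies \eqref{modulus}.

\begin{theorem}\label{main}
{\rm (Existence of reflexive injective modules)}
Let $M$ be any factor of type {\rm II}$_1$. Then
\[
E=\Big\{\xi\in\bigcap_{p<\infty}L^p(M)\ ;\ \|\xi\|_E^2=\sum_{k\geq1}2^{-k}\|\xi\|_{2^k}^2<\infty\Big\},
\]
with left multiplication, is a faithful, reflexive, normal and injective Banach $M$-module. The map $\rho$ in \eqref{retraction} can be chosen of norm one.
\end{theorem}

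\begin{proof}
The module $E$ contains $M$, so it is faithful. It is the diagonal in a weighted $\ell^2$-sum of the reflexive normal modules $L^{2^k}(M)$. The diagonal is closed, so $E$ is reflexive and normal. Moreover,
\begin{equation}\label{sqrt}
\|\xi\|_p\leq\sqrt{2p}\,\|\xi\|_E,\qquad p\geq2 .
\end{equation}

Let $F\subset U(M)$ be finite, take $\mu$ from Proposition \ref{walk}, and define
\[
(PT)(x)=\sum_u\mu(u)\,u^*T(ux),\qquad T\in B(M,E).
\]
Then $P$ is a contractive morphism of $B(M,E)$ which fixes every $T_\xi$, and $\omega_{PT}\leq\omega_T$. The closed balls of $B(M,E)$ are compact for the topology of pointwise weak convergence, and $P$ is continuous on them. So we can put
\[
Q_FT=\lim_n\frac1n\sum_{k=0}^{n-1}P^k(T^{\rm n}),
\]
the limit being taken in this topology along a fixed free ultrafilter. The map $Q_F$ is a contractive morphism fixing every $T_\xi$, and
\[
PQ_FT=Q_FT,\qquad\omega_{Q_FT}\leq\omega_{T^{\rm n}} .
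\]
In view of \eqref{modulus} and \eqref{sqrt}, Theorem \ref{liouville} applies to $Q_FT$. Thus
\[
(Q_FT)(u)=u\,(Q_FT)(1),\qquad u\in F .
\]

Now let $QT$ be the pointwise weak limit of $Q_FT$ along a cofinal ultrafilter on the directed set of finite subsets of $U(M)$. Again $Q$ is a contractive morphism fixing every $T_\xi$. We have $(QT)(x)=x\,(QT)(1)$ for all unitaries $x$, hence for all $x\in M$. Put $\rho(T)=(QT)(1)$. Then $\rho(T_\xi)=\xi$ and
\[
\rho(a\cdot T)=(a\cdot QT)(1)=(QT)(a)=a\rho(T).\qedhere
\]
\end{proof}

Taking a non-injective factor, for instance $L(\F_2)$, we get the negative answer to question (1).

\section{A criterion for injectivity, and spatial flatness}

We shall use some well known facts about injective von Neumann algebras (see \cite{Co}). Injectivity passes to commutants and to corners. Every von Neumann algebra has a largest injective direct summand, and this is non-zero as soon as some non-zero corner is injective. Finally, $N\subset B(H)$ is injective if $B(H)$ has a state which is invariant under conjugation by $U(N)$ and is faithful and normal on $N$.

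If $\phi$ is a state of $B(H)$ extending the trace of $N$, then $\|\phi(\,\cdot\,e)\|\leq\tau(e)^{1/2}$ for all projections $e\in N$. The next result says that any improvement in the order of this bound forces injectivity. The paving step in its proof is an argument of Popa (\cite{Po1}).

\begin{proposition}\label{criterion}
Let $N\subset B(H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Assume that there is a non-zero $\phi\in B(H)^*$ such that
\[
\tau(e)^{-1/2}\,\|\phi(\,\cdot\,e)\|\longrightarrow0\quad\text{as }\tau(e)\to0,
\]
where $e$ runs over the non-zero projections of $N$. Then $N$ has a non-zero injective direct summand.
\end{proposition}

\begin{proof}
Assume the contrary. In particular, $N$ has no minimal projections.

We use the Haagerup spaces $L^p(\mathcal B)$ of the von Neumann algebra $\mathcal B=B(H)^{**}$, with their trace functional $\Tr$ on $L^1(\mathcal B)$ (see \cite{Te}). H\"older's inequality holds in them for all positive exponents (\cite{FK}, Theorem 4.9). Normalize $\|\phi\|=1$, write $\phi=\Tr(\,\cdot\,k)$ with $k\in L^1(\mathcal B)$, and put
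\[
h=|k^*|,\qquad\psi=\Tr(\,\cdot\,h),\qquad\xi=h^{1/2}.
\]
Then $\psi$ is a state, and $\psi(e)\leq\|eh\|_1=\|\phi(\,\cdot\,e)\|$ for projections $e\in N$. So $\psi$ is normal on $N$. Consequently the left action of $N$ is normal on the closed linear span $K$ of $N\xi N$ in $L^2(\mathcal B)$.

Let $q\in N$ be a projection. We claim that no unit vector $\zeta\in qKq$ commutes with $qNq$. Otherwise $S\mapsto(S\zeta\,|\,\zeta)$ would be a state of $B(qH)$, invariant under conjugation by $U(qNq)$ and normal on $qNq$. The support of its restriction to $qNq$ would then define a non-zero injective corner of $N$.

Let $0\neq\zeta\in qKq$. By the claim, the element of least norm in the closed convex hull of $\{u\zeta u^*\,;\,u\in U(qNq)\}$ is $0$. Hence $\|u\zeta u^*-\zeta\|_2>\|\zeta\|_2$ for some $u$, which we may take with finite spectrum. If $q_j$ are its spectral projections, then $\zeta'=\sum_jq_j\zeta q_j$ commutes with $u$. Therefore $\|\zeta-\zeta'\|_2\geq\frac12\|\zeta\|_2$, and by orthogonality
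\[
\sum_j\|q_j\zeta q_j\|_2^2\leq\tfrac34\|\zeta\|_2^2 .
\]

Fix an integer $m\geq2$. Starting from $q=1$ and $\zeta=\xi$, we repeat this step in each corner, and then refine the partition. We get finitely many projections $p_i\in N$ with sum $1$ such that
\[
\sum_i\|p_i\xi p_i\|_2^2\leq\frac1{4m^2},\qquad\tau(p_i)\leq\frac1{4m^2}.
\]
Distribute the $p_i$ independently and uniformly among $m$ classes, and let $e_j$ be the sum of the $j$-th class. The expectations satisfy
\[
\mathbb E\sum_j\|e_j\xi e_j\|_2^2\leq\frac1m+\frac1{4m^2},\qquad
\mathbb E\sum_j\Big(\tau(e_j)-\frac1m\Big)^2\leq\frac1{4m^2}.
\]
By Markov's inequality, there is an outcome for which
\begin{equation}\label{partition}
\sum_{j=1}^m\|e_j\xi e_j\|_2^2\leq\frac4m\quad\text{and}\quad\tau(e_j)\leq\frac2m\ \text{ for all }j .
\end{equation}

For any projection $e$, two applications of H\"older's inequality give
\[
\psi(e)^2\leq\|eh^{1/4}\|_4^2\,\|h^{3/4}e\|_{4/3}^2
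=\|e\xi e\|_2\,\|eh^{3/2}e\|_{2/3}
\leq\|e\xi e\|_2\,\|eh\|_1\,\psi(e)^{1/2}.
\]
Thus $\psi(e)\leq\|eh\|_1^{2/3}\|e\xi e\|_2^{2/3}$. Summing over the $e_j$ and using \eqref{partition}, we get
\[
1\leq\Big(\sum_j\|e_jh\|_1\Big)^{2/3}\Big(\frac4m\Big)^{1/3}.
\]
So for some $j$ we have $\|\phi(\,\cdot\,e_j)\|\geq1/(2\sqrt m)$, while $\tau(e_j)\leq2/m$. For large $m$ this contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{hilbertian}
{\rm (Morphisms from Hilbert modules)}
Let $E$ be a reflexive, normal, injective module over a von Neumann algebra $M$. Let $z$ be a central projection such that $Mz$ is semifinite and has no non-zero injective summand. Then every morphism $J$ from a normal Hilbert module $H$ to $E$ vanishes on $zH$.
\end{theorem}

\begin{proof}
Assume the contrary, and fix a faithful normal semifinite trace $\sigma$ on $Mz$. The module $zH$ is a direct summand of a multiple of $L^2(Mz,\sigma)$. The submodules $L^2(Mz,\sigma)f$, with $f$ a projection of finite trace, span a dense subspace of $L^2(Mz,\sigma)$. So we may assume that
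\[
H=L^2(Mz,\sigma)f,\qquad\sigma(f)=1,\qquad J\neq0 .
\]
The commutant $N$ of $M$ on $H$ consists of the right multiplications $R_y$, $y\in fMf$. It has the tracial state $\tau(R_y)=\sigma(y)$. The vector $f\in H$ is cyclic for $M$, so there is $\eta\in E^*$ with $\eta(Jf)=1$.

Let $\rho$ be as in \eqref{retraction}. For $S\in B(H)$, define $T^S\in B(M,E)$ and $\phi(S)$ by
\[
T^S(x)=JS(xf),\qquad\phi(S)=\eta\big(\rho(T^S)\big).
\]
Since $T^1=T_{Jf}$, we have $\phi(1)=1$. For a projection $e\leq f$, the map $T=T^{SR_e}$ is given by $T(x)=JS(xe)$. Hence $\|T\|\leq\|J\|\,\|S\|\,\sigma(e)^{1/2}$ and $e\cdot T=T$. It follows that
\[
|\phi(SR_e)|=|\eta(e\rho(T))|\leq\|\eta e\|\,\|\rho\|\,\|J\|\,\|S\|\,\sigma(e)^{1/2}.
\]
By \eqref{modulus}, applied to the normal map $fMf\ni y\mapsto\eta y\in E^*$, we have $\|\eta e\|\to0$ as $\sigma(e)\to0$. Proposition \ref{criterion} now gives a non-zero injective summand of $N$. This yields one of $fMf$, and hence one of $Mz$, a contradiction.
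\end{proof}

For completeness we include a proof of the known converse implication.

\begin{proposition}\label{converse}
{\rm (Helemskii)}
Every reflexive normal module $E$ over an injective von Neumann algebra $M$ is injective.
\end{proposition}

\begin{proof}
By \cite{Ha2} and \cite{Ef}, $M$ has a normal virtual diagonal. This is a bounded functional $\beta\mapsto\int\beta(x,y)\,dV$ on the separately normal bounded bilinear forms on $M$, such that
\[
\int\beta(ax,y)\,dV=\int\beta(x,ya)\,dV,\qquad\int\varphi(xy)\,dV=\varphi(1)
\]
for $a\in M$ and $\varphi\in M_*$. The formula $\eta(\rho(T))=\int\eta\big(x\,T^{\rm n}(y)\big)\,dV$, $\eta\in E^*$, defines a map satisfying \eqref{retraction}.
\end{proof}

\begin{theorem}\label{spatial}
{\rm (Characterization of spatial flatness)}
Let $\pi$ be a unital $*$-representation of a unital $C^*$-algebra $A$ on $H$, and let $M=\pi(A)''$. The following statements are equivalent:
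\begin{itemize}
\item[(i)] $H$ is a flat $A$-module.
\item[(ii)] $H$ is an injective $A$-module.
\item[(iii)] $M$ is an injective von Neumann algebra.
\end{itemize}
In particular, a von Neumann algebra is spatially flat if and only if it is injective.
\end{theorem}

\begin{proof}
The antilinear isometry $\xi\mapsto\xi^*$ of $H$ onto $H^*$ satisfies $(a\xi)^*=\xi^*a^*$. It therefore carries the condition \eqref{retraction} for $H$ to the corresponding condition for the right module $H^*$. So (i) and (ii) are equivalent.

Assume (iii), and identify $M$ with a direct summand of $A^{**}$. Restricting $T^{**}$ to $M$ gives an $A$-morphism $B(A,H)\to B(M,H)$ which sends $T_\xi$ to $T_\xi$. Thus (ii) follows from Proposition \ref{converse}.

Assume (ii), and define $\Phi:B(H)\to B(H)$ by
\[
\Phi(S)\xi=\rho\big(x\mapsto S\pi(x)\xi\big).
\]
By \eqref{retraction}, $\Phi(S)\in M'$ and $\Phi(1)=1$. Also $\Phi(Sy)=\Phi(S)y$ for $y\in M'$. Hence, for every projection $f\in M'$, the map $S\mapsto f\Phi(S)$ is a bounded projection of $B(fH)=fB(H)f$ onto $fM'f$.

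By \cite{CS1}, a properly infinite von Neumann algebra on a Hilbert space $H_0$ is injective if it is the range of a bounded projection on $B(H_0)$. So the type III summand of $M'$ is injective.

If $M'$ were not injective, it would therefore have a non-zero corner $N=fM'f$ with a faithful normal tracial state $\tau$ and without injective summand. The functional $\phi(S)=\tau(f\Phi(S))$ on $B(fH)$ satisfies $\phi(f)=1$ and
\[
|\phi(Se)|=|\tau(f\Phi(S)e)|\leq\|\Phi\|\,\|S\|\,\tau(e)
\]
for projections $e\in N$. This contradicts Proposition \ref{criterion}. Thus $M'$ is injective, and so is $M$.
\end{proof}

\section{Some applications}\label{applications}

We begin with a noncommutative analogue of the theorem of \cite{DDPR}.

\begin{corollary}\label{Lp}
Let $M$ be a semifinite von Neumann algebra and $1<p\leq2$. The following statements are equivalent:
\begin{itemize}
\item[(i)] The left $M$-module $L^p(M)$ is injective.
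\item[(ii)] The left $M$-module $L^{p'}(M)$ is flat.
\item[(iii)] $M$ is an injective von Neumann algebra.
\end{itemize}
\end{corollary}

\begin{proof}
The dual of $L^{p'}(M)$ is the right module $L^p(M)$, and the $*$-operation exchanges the two sides. So (i) and (ii) are equivalent. Proposition \ref{converse} shows that (iii) implies (i).

For a projection $f$ of finite trace, the inclusion $L^2(M)f\to L^p(M)$ is a morphism by H\"older's inequality. If (i) holds, then by Theorem \ref{hilbertian} no such $f\neq0$ lies in the complement of the largest injective summand of $M$. This gives (iii).
\end{proof}

A $C^*$-algebra is nuclear exactly when all its representations generate injective von Neumann algebras (\cite{CE}). Theorem \ref{spatial} therefore yields:

\begin{corollary}
A unital $C^*$-algebra is nuclear if and only if all its Hilbert modules are flat, or equivalently injective, as Banach modules. \qed
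\end{corollary}

\begin{remark}
Corollary \ref{Lp} fails for $p=1$, because $M_*$ is always a module retract of the injective module $M^*=B(M,\mathbb C)$. Our arguments do not decide when $L^p(M)$ is injective for $2<p<\infty$, nor for $1<p<2$ when $M$ is of type III. They also leave open whether the module in Theorem \ref{main} can be replaced by a uniformly convex one.
\end{remark}

\section{Appendix: The sign of the last letter}

The map $x\mapsto x_+-x_-$ is a restriction of a free Hilbert transform in the sense of Mei and Ricard (\cite{MR}). Here we prove the lower bound \eqref{growth}, by recovering the classical conjugate function from simple words.

\begin{proposition}
There is $\kappa>0$ such that $\kappa_p\geq\kappa\,p$ for all integers $p\geq2$.
\end{proposition}

\begin{proof}
For $k\geq1$, consider in $\mathbb C\F_r$ the sums over reduced words
\[
\chi_k=(2r)^{-k/2}\sum_{|w|=k}w,\qquad\chi_k'=(2r)^{-k/2}\sum_{|w|=k}\varepsilon(w)\,w .
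\]
Let $\sigma_k$ and $\sigma_k'$ be the corresponding sums over simple words. Below, $o(1)$ refers to the operator norm as $r\to\infty$, with $k$ fixed.

Haagerup's inequality (\cite{Ha1}) states that $\|z\|\leq(k+1)\|z\|_2$ if $z$ is supported on words of length $k$. The proportion of simple words among those of length $k$ tends to $1$. Hence
\[
\|\chi_k\|,\ \|\chi_k'\|\leq k+1,\qquad\sigma_k=\chi_k+o(1),\qquad\sigma_k'=\chi_k'+o(1).
\]
Counting cancellations gives $\chi_1^2=\chi_2+1$ and $\chi_1\chi_1'=\chi_2'$, and for $k\geq2$
\[
\chi_k\chi_1=\chi_{k+1}+\Big(1-\frac1{2r}\Big)\chi_{k-1},\qquad
\chi_k\chi_1'=\chi_{k+1}'-\frac1{2r}\,\chi_{k-1}' .
\]

Let $U_k$ be the polynomials defined by $U_0=1$, $U_1(t)=t$ and $tU_k=U_{k+1}+U_{k-1}$. They are orthonormal for the semicircle law $\nu$ on $[-2,2]$. The relations above yield
\[
\chi_k=U_k(\chi_1)+o(1),\qquad\chi_k'=U_{k-1}(\chi_1)\,\chi_1'+o(1).
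\]
In particular $\tau(U_k(\chi_1))\to0$ for $k\geq1$, so the law of $\chi_1$ converges to $\nu$.

For finitely supported real sequences $(a_k)_{k\geq1}$ and $(b_k)_{k\geq1}$, put $x=\sum a_k\sigma_k$ and $y=\sum b_k\chi_k'$. Then $x_+-x_-=\sum a_k\sigma_k'$, so $\tau(y^*(x_+-x_-))\to\sum a_kb_k$. Moreover,
\[
\limsup_r\|x\|\leq\Big\|\sum a_kU_k\Big\|_{C[-2,2]},\qquad
\limsup_r\|y\|_{p'}\leq2\,\Big\|\sum b_kU_{k-1}\Big\|_{L^{p'}(\nu)} .
\]
Since the polynomials are dense in $L^{p'}(\nu)$, duality gives
\begin{equation}\label{shift}
\Big\|\sum_{k\geq1}a_kU_{k-1}\Big\|_{L^p(\nu)}\leq2\kappa_p\,\Big\|\sum_{k\geq1}a_kU_k\Big\|_{C[-2,2]} .
\end{equation}

We apply \eqref{shift} to the polynomial $P$ below, whose shift is $Q$:
\[
P=\sum_{j=1}^L\frac{(-1)^j}{2j+1}\cdot\frac{U_{2j+1}-U_{2j-1}}2,\qquad
Q=\sum_{j=1}^L\frac{(-1)^j}{2j+1}\cdot\frac{U_{2j}-U_{2j-2}}2 .
\]
Since $(U_k-U_{k-2})(2\cos\theta)=2\cos k\theta$ for $k\geq2$, we have
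\[
P(2\sin s)=\sum_{j=1}^L\frac{\sin(2j+1)s}{2j+1},\qquad
Q(2\sin s)=\sum_{j=1}^L\frac{\cos2js}{2j+1}.
\]
The first sum is bounded by an absolute constant $C$, because the partial sums of $\sum_k k^{-1}\sin ks$ are uniformly bounded. The second is at least $\frac16\log L$ for $|s|\leq1/(2L)$. In the variable $s$ the measure $\nu$ is $\frac2\pi\cos^2s\,ds$, so this interval has measure at least $1/(3L)$. With $L=2^p$, inequality \eqref{shift} gives
\[
2C\kappa_p\geq\frac{\log L}6\,(3L)^{-1/p}\geq\frac{\log2}{24}\,p .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} C. A. Akemann: The dual space of an operator algebra, \emph{Trans. Amer. Math. Soc.} \textbf{126} (1967), 286--302

\bibitem{CE} M.-D. Choi, E. G. Effros: Nuclear $C^*$-algebras and injectivity: the general case, \emph{Indiana Univ. Math. J.} \textbf{26} (1977), 443--446

\bibitem{CS1} E. Christensen, A. M. Sinclair: On von Neumann algebras which are complemented subspaces of $B(H)$, \emph{J. Funct. Anal.} \textbf{122} (1994), 91--102

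\bibitem{CS2} E. Christensen, A. M. Sinclair: Module mappings into von Neumann algebras and injectivity, \emph{Proc. London Math. Soc.} \textbf{71} (1995), 618--640

\bibitem{Co} A. Connes: Classification of injective factors, \emph{Ann. of Math.} \textbf{104} (1976), 73--115

\bibitem{DDPR} H. G. Dales, M. Daws, H. L. Pham, P. Ramsden: Multi-norms and the injectivity of $L^p(G)$, \emph{J. London Math. Soc.} \textbf{86} (2012), 779--809

\bibitem{DP} H. G. Dales, M. E. Polyakov: Homological properties of modules over group algebras, \emph{Proc. London Math. Soc.} \textbf{89} (2004), 390--426

\bibitem{Ef} E. G. Effros: Amenability and virtual diagonals for von Neumann algebras, \emph{J. Funct. Anal.} \textbf{78} (1988), 137--153

\bibitem{FK} T. Fack, H. Kosaki: Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} \textbf{123} (1986), 269--300

\bibitem{Ha1} U. Haagerup: An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} \textbf{50} (1979), 279--293

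\bibitem{Ha2} U. Haagerup: All nuclear $C^*$-algebras are amenable, \emph{Invent. Math.} \textbf{74} (1983), 305--319

\bibitem{He1} A. Ya. Helemskii: \emph{The Homology of Banach and Topological Algebras}, Kluwer, 1989

\bibitem{He2} A. Ya. Helemskii: The homological essence of Connes amenability: injectivity of the predual bimodule, \emph{Math. USSR-Sb.} \textbf{68} (1991), 555--566

\bibitem{He3} A. Ya. Helemskii: The spatial flatness and injectiveness of Connes operator algebras, \emph{Extracta Math.} \textbf{9} (1994), 75--81

\bibitem{MR} T. Mei, \'E. Ricard: Free Hilbert transforms, \emph{Duke Math. J.} \textbf{166} (2017), 2153--2182

\bibitem{OAI} OpenAI: Vanishing of higher bounded Hochschild cohomology, preprint, September 2026, github.com/openai/math

\bibitem{Pi} G. Pisier: Projections from a von Neumann algebra onto a subalgebra, \emph{Bull. Soc. Math. France} \textbf{123} (1995), 139--153

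\bibitem{Po1} S. Popa: On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors, \emph{Invent. Math.} \textbf{65} (1981), 269--281

\bibitem{Po2} S. Popa: Free-independent sequences in type II$_1$ factors and related problems, \emph{Ast\'erisque} \textbf{232} (1995), 187--202

\bibitem{Ra} G. Racher: Injective modules and amenable groups, \emph{Comment. Math. Helv.} \textbf{88} (2013), 1023--1031

\bibitem{T} M. Takesaki: \emph{Theory of Operator Algebras I}, Springer-Verlag, 1979

\bibitem{Te} M. Terp: \emph{$L^p$ Spaces Associated with von Neumann Algebras}, Notes, University of Copenhagen, 1981

\end{thebibliography}
\end{document}
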